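# Sharp localisation of directional scale-discretised wavelets on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing localisation bounds for directional scale-discretised wavelets are isotropic and polynomial, and hold for a fixed azimuthal band-limit $N$. We prove a bound that is uniform in $N$ and in the scale, for scalar and spin wavelets. It decays as a stretched exponential across the wavelet and as a Gaussian along it. Its amplitude and both decay constants are optimal. The bound holds whenever $N$ lies below the harmonic support of the wavelet. Beyond this range we show that uniform rapid decay is false, and we find the best polynomial rate. We also prove that the wavelet coefficients of isotropic random fields decorrelate in position and in orientation, uniformly in $N$.

*Keywords:* wavelets; needlets; curvelets; harmonic analysis on the sphere; random fields

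## 1. Introduction

Directional scale-discretised wavelets [2, 3] resolve a signal on the sphere in position, scale and orientation. Their use on partial sky maps relies on two properties first established for needlets [4, 5, 6]: the wavelets decay quickly, and distant wavelet coefficients of an isotropic field are nearly uncorrelated.

Let $R=L\lambda^{-j}$ be the central frequency of the wavelet $\Psi^{(j)}$, where $L$ is the band-limit and $\lambda>1$ the dilation parameter. McEwen, Durastanti and Wiaux [1] obtained, for every $\xi>0$,
$$|\Psi^{(j)}(\theta,\varphi)|\le C_{\xi,N}\,R^{2+N}(1+R\theta)^{-\xi},$$
together with a correlation bound with prefactor $R^{2N}$. Schoppert [7, Theorem 4.1] reduced $R^{2+N}$ to $R^2$, for general kernels and with an analogue in all dimensions. His bound is again isotropic and polynomial, with $N$ fixed.

Sharper information is available for other systems. Ivanov, Petrushev and Xu [8] designed kernels for which axisymmetric needlets decay sub-exponentially. Schoppert [10] proved a direction-dependent bound for the curvelets of [9], which are built from highest-weight harmonics. Hasannasab, Kaldewey and Schoppert [11] studied the spatial variance of general directional frames. These works do not describe how the wavelets of [1] change as $N$ grows, although $N$ is the parameter that makes them directional.

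### 1.1. Contribution

Put
$$r=R\theta,\qquad u=r\sin\varphi,\qquad v=r\cos\varphi,\qquad \sigma=\sqrt{\frac{\lambda-1}{2\lambda}}.$$
Suppose $N\le R/\lambda$, which is called the standard setting in [1]. We prove that the wavelet of spin $s$ satisfies
$$|{}_s\Psi^{(j)}(\theta,\varphi)|\le C\,R^2N^{-1/4}\times\begin{cases}\exp\Bigl(-\sigma\sqrt{|u|}-\dfrac{v^2}{4\lambda^2N}\Bigr),& r\le\Lambda N^{2/3},\\[2mm] \exp(-\sigma\sqrt r),& r\ge\Lambda N^{2/3},\end{cases}\tag{1}$$
with $C$ and $\Lambda$ independent of $L$, $j$ and $N$. The wavelet therefore has width $1/R$ and length $\sqrt N/R$. This passes from the shape of a needlet at $N=1$ to the parabolic scaling of a curvelet at $N\asymp R$. For fixed $N$ and $\lambda=2$, the decay is $\exp(-\frac12\sqrt{R\theta})$.

We prove three further results.

- The amplitude $R^2N^{-1/4}$ and the constants $\sigma$ and $1/(4\lambda^2)$ are optimal, and (1) gives the exact order of every $L^q$ norm.
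- For $N>R/\lambda$ the wavelet can have a large value at the antipode. The best uniform isotropic decay is then quadratic.
- The correlation of wavelet coefficients obeys a bound like (1), with a constant prefactor and additional decay in orientation.

The spin is fixed throughout. We do not determine the dependence on $\varphi$ in the outer zone $r\ge\Lambda N^{2/3}$, and we do not claim that the constants in the correlation bound are optimal.

### 1.2. Outline

Section 2 recalls the construction. Localisation is treated in Section 3 and correlation in Section 4. Both rely on estimates for sums of Wigner functions, which are proved in Appendix A.

## 2. Wavelet construction

### 2.1. Kernel construction

Let $a=(\lambda-1)/(4\lambda)$, so that $\sigma^2=2a$. After a partial fraction decomposition, the function $k_\lambda$ of [1] reads
$$k_\lambda(t)=\mathrm{const}\int_t^1\exp\Bigl(-\frac{2a}{y-1/\lambda}-\frac{2a}{1-y}\Bigr)\frac{dy}{y},\qquad 1/\lambda\le t\le1.$$
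It is normalised by $k_\lambda(1/\lambda)=1$ and is constant on either side of this interval. The kernel is $\kappa(t)=\sqrt{k_\lambda(t/\lambda)-k_\lambda(t)}$. It is smooth, is supported in $[1/\lambda,\lambda]$, and is positive in the interior.

### 2.2. Directional construction

Define
$$G(x,y)=\frac{\Gamma(x+1)}{\sqrt{\Gamma(x+1+y)\Gamma(x+1-y)}}=\prod_{k\ge1}\Bigl(1-\frac{y^2}{(x+k)^2}\Bigr)^{1/2}.$$
For $\operatorname{Re}x>0$, $|x|\ge1$ and $|y|\le|x|/2$, the product is holomorphic and gives
$$\log G(x,y)=-\frac{y^2}{2x}+O\Bigl(\frac{|y|^2}{|x|^2}+\frac{|y|^4}{|x|^3}\Bigr).\tag{2}$$
Let
$$\zeta_p(m)=\Bigl[2^{-p}\binom{p}{(p-m)/2}\Bigr]^{1/2}=\zeta_p(0)\,G(p/2,m/2),$$
where $\zeta_p(0)\sim(2/\pi p)^{1/4}$ as $p\to\infty$. For real $|y|\le x$ the product shows that $G(x,y)\le e^{-y^2/(2x+2)}$. Hence
$$0<\zeta_p(m)\le C(p+1)^{-1/4}e^{-m^2/(8(p+1))},\qquad -p\le m\le p.\tag{3}$$

Put $p_\ell=\min\{N-1,\ \ell-[1+(-1)^{N+\ell}]/2\}$. Up to a constant phase, the directionality component $\zeta_{\ell m}$ of [1] equals $\zeta_{p_\ell}(m)$ when $|m|\le p_\ell$ and $m\equiv N-1\pmod2$, and vanishes otherwise. We write $\sum'$ for sums over these $m$. Note that $\sum'\zeta_{p_\ell}(m)^2=1$.

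### 2.3. Wavelets

The wavelet has harmonic coefficients ${}_s\Psi^{(j)}_{\ell m}=\sqrt{(2\ell+1)/8\pi^2}\,\kappa(\ell/R)\,\zeta_{\ell m}$. Dropping a constant phase and the indices, and setting $n=-s$, we have
$$\Psi(\theta,\varphi)=\frac1{\sqrt{32\pi^3}}\sum_\ell(2\ell+1)\kappa(\ell/R)\sum_m{}'\,\zeta_{p_\ell}(m)e^{im\varphi}d^\ell_{mn}(\theta).\tag{4}$$
By unitarity the inner sum has modulus at most $1$, so $|\Psi|\le CR^2$.

If $N\le R/\lambda$, then $p_\ell=p:=N-1$ on the support of the kernel. The inner sum in (4) is then
$$\tfrac12\bigl[Z_{\ell n}(\theta,\varphi)+(-1)^pZ_{\ell n}(\theta,\varphi+\pi)\bigr],\qquad Z_{\ell n}(\theta,\varphi)=\sum_{m=-p}^p\zeta_p(m)e^{im\varphi}d^\ell_{mn}(\theta).\tag{5}$$

Constants may depend on $\lambda$, on $s$ and on the parameters of the statement at hand, but never on $L$, $j$ or $N$ unless this is indicated. The upper bounds below are trivial for bounded $R$, so we take $R$ large. We write $P=N^{1/3}$ and $\hat f(\tau)=\int f(t)e^{-i\tau t}dt$. We also use the trapezoidal region
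$$\Omega=\{z\in\mathbb C:\ |\operatorname{Im}z|\le\min(\operatorname{Re}z-1/\lambda,\ \lambda-\operatorname{Re}z,\ h)\},$$
with $h\le1/(2\lambda)$ small and fixed. Note that $\operatorname{Re}z^2\ge\lambda^{-2}$ on $\Omega$.

## 3. Localisation properties

### 3.1. The standard setting

**Theorem 1.** *There are $\Lambda=\Lambda(\lambda)\ge1$ and $C=C(\lambda,s)$ such that (1) holds whenever $1\le N\le R/\lambda$.*

*Proof.* Take $\Lambda$ from Lemma 3. For $r\ge\Lambda N^{2/3}$, that lemma and (3) give
$$|\Psi|\le CR^2r^{-3/4}e^{-\sigma\sqrt r}\sum_m\zeta_p(m)e^{m^2/(16N)}\le CR^2N^{1/4}r^{-3/4}e^{-\sigma\sqrt r}.$$
Since $r^{-3/4}\le N^{-1/2}$, this is the required bound.

Now let $r\le\Lambda P^2$. If $N$ is bounded then so is $r$, and $|\Psi|\le CR^2$ suffices. Otherwise apply Lemma 4, with $M=\Lambda^2+\Lambda+1$, to each term of (5). Replacing $\varphi$ by $\varphi+\pi$ only changes the signs of $u$ and $v$. Each term contributes to (4) a bounded multiple of
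$$R\sum_\ell\kappa(\ell/R)\,\tilde B(\ell/R)\,e^{-i\ell u/R}+O(R^2e^{-MP}),\qquad \tilde B(z)=(2z+1/R)B(z,n).$$
As $n$ is fixed and $|v|\le\Lambda P^2$, we have $\sup_\Omega|\tilde B|\le CN^{-1/4}e^{-v^2/(4\lambda^2N)}$. The estimate (A.5) of Lemma 1 bounds the first term as required. The error is also acceptable, because the exponent in (1) has modulus at most $(M-1)P$ and $e^{-P}\le CN^{-1/4}$. ∎

In particular, for fixed $N$ we have $|\Psi|\le C_NR^2e^{-\sigma\sqrt{R\theta}}$ at every scale.

### 3.2. Optimality

**Theorem 2.** *Let $N\le R/\lambda$.*

*(a) For $0<q\le\infty$ and $R\ge R_0(\lambda,s)$,*
$$\|\Psi\|_{L^q(\mathbb S^2)}\asymp R^{2-2/q}N^{1/(2q)-1/4},$$
*with constants depending only on $q$, $\lambda$ and $s$.*

*(b) In the first line of (1), neither $\sigma$ nor $1/(4\lambda^2)$ can be increased.*

*(c) For no fixed $N$ and $s$ can $\sigma$ be increased in the second line of (1).*

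*Proof.* (a) The area element is at most $R^{-2}du\,dv$, so integrating (1) gives the upper bounds. By Parseval's identity, $\|\Psi\|_2\asymp R$. The claimed order is log-linear in $1/q$. The lower bounds therefore follow from Hölder's inequality, interpolating $L^2$ between $L^q$ and $L^\infty$ if $q<2$, and between $L^1$ and $L^q$ if $q>2$.

(b) Fix $u$ and $y=v/\sqrt N$, and let $N\to\infty$ with fixed parity. These points eventually lie in the inner zone. By (5) and the last part of Lemma 4,
$$N^{1/4}R^{-2}|\Psi|\longrightarrow c\,\Bigl|\int t\kappa(t)e^{-t^2y^2/4}\bigl(e^{-iut}+(-1)^{p+s}e^{iut}\bigr)dt\Bigr|,\qquad c>0.$$
At $y=0$, the last part of Lemma 1 shows that $\sigma$ cannot be increased. Next fix $0<u<\pi/(2\lambda)$. The integrand then has constant argument. Restricting it to $t\le1/\lambda+\epsilon$ shows that the limit is at least $c_\epsilon e^{-(1/\lambda+\epsilon)^2y^2/4}$, for every $\epsilon>0$.

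(c) Fix $N$, $u$ and $v$, and let $R\to\infty$ with $\ell=Rt$. The generating function (A.1) gives, uniformly for $t\in[1/\lambda,\lambda]$,
$$e^{i(m-n)\varphi}d^\ell_{mn}(\theta)\longrightarrow\frac1{2\pi}\int_0^{2\pi}e^{i(n-m)y}e^{-it(u\cos y+v\sin y)}dy.$$
So $R^{-2}e^{-in\varphi}\Psi$ tends to a non-zero multiple of a planar Fourier transform $\Phi(u,v)$. The function transformed is $\kappa(t)A(y)$ in polar coordinates $(t,y)$, where $A(y)=\sum'\zeta_p(m)e^{i(n-m)y}$. We have $A(0)>0$ and $A(\pi)=(-1)^{p+s}A(0)$. By Fourier inversion,
$$\int\Phi(u,v)\,dv=2\pi A(0)\bigl(\hat\kappa(u)+(-1)^{p+s}\hat\kappa(-u)\bigr).$$
A larger constant in (1) would make this $O(e^{-\sigma'\sqrt{|u|}})$ for some $\sigma'>\sigma$, contradicting Lemma 1. ∎

### 3.3. The remaining scales

When $N>R/\lambda$, the exponent $p_\ell$ can depend on the parity of $\ell$. This destroys uniform rapid decay.

**Theorem 3.** *If $N>R/\lambda$, then*
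$$|\Psi(\theta,\varphi)|\le\frac{CR^{7/4}}{1+R\theta^2}.$$
*Suppose that $s=0$, $N$ is odd, $R\to\infty$ and $N/R\to\mu\in(1/\lambda,\infty]$. Then $|\Psi|\asymp R^{7/4}$ at $\theta=0$ and $|\Psi|\asymp R^{3/4}$ at $\theta=\pi$.*

*Proof.* For the degrees involved, $R/\lambda-2\le p_\ell\le\lambda R+1$ and $p_{\ell+1}-p_\ell\in\{0,2\}$. Let $\chi$ be smooth, equal to $1$ for $|x|\le1/(16\lambda)$ and supported in $|x|\le1/(8\lambda)$. By (3), inserting $\chi(m/R)$ in (4) costs $O(e^{-cR})$. The parity restriction on $m$ is removed as in (5).

For $|m|\le p/2$, the product formula shows that the first two derivatives of $\log\zeta_p$ are $O(|m|/p)$ and $O(1/p)$. Thus Lemma 5 applies to $\zeta_{p_\ell}(m)\chi(m/R)$ and gives $|\Psi|\le CR^{7/4}$.

Next let $g(\ell,m)=\kappa(\ell/R)\zeta_{p_\ell}(m)\chi(m/R)$. By (A.2), multiplying the sum by $\cos\theta-1$ replaces $g$ by $(\mathcal J-1)g$. We use (A.3), the Lipschitz continuity of $\kappa$, and the identity
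$$\frac{\zeta_{p+2}(m)}{\zeta_p(m)}=\Bigl[\frac{(p+1)(p+2)}{(p+2)^2-m^2}\Bigr]^{1/2}.$$
They give $(\mathcal J-1)g=\zeta_{p_\ell}(m)\chi(m/R)E_\ell(m)$. Here $E_\ell$ is holomorphic for $|m|\le R/(4\lambda)$ and satisfies $|E_\ell|\le CR^{-1}(1+|m|^2/R)$. By Cauchy's estimates on discs of radius $\sqrt R$, Lemma 5 applies to $R(\mathcal J-1)g$. Hence $(1-\cos\theta)|\Psi|\le CR^{3/4}$, which completes the upper bound.

For the second claim, only $m=0$ contributes at the poles, and $p_\ell=\min(N-1,2\lfloor\ell/2\rfloor)$. At $\theta=0$ all terms are non-negative and their sum has order $R^{7/4}$. At $\theta=\pi$ they carry the sign $(-1)^\ell$. Pairing $\ell=2k$ with $\ell=2k+1$ gives
$$\sqrt{32\pi^3}\,\Psi=\sum_k\zeta_{p_{2k}}(0)\bigl[-2(t\kappa)'(2k/R)+O(1/R)\bigr]\sim-\Bigl(\frac2\pi\Bigr)^{1/4}R^{3/4}\int(t\kappa)'\min(t,\mu)^{-1/4}dt.$$
Integrating by parts, the last integral equals $\frac14\int_{1/\lambda}^\mu t^{-1/4}\kappa(t)\,dt>0$. ∎

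So the constant $1/\lambda$ in the hypothesis of Theorem 1 cannot be increased. With $N_*=\min(N,R)$, Theorems 1 and 3 show that the bound
$$|\Psi|\le CR^2N_*^{-1/4}\bigl(1+r/\sqrt{N_*}\bigr)^{-\xi}$$
holds for scalar wavelets uniformly in $L$, $j$ and $N$ if and only if $\xi\le2$.

The defect can be removed by using the band-limit $N_j=\max\{1,\min(N,\lfloor R/\lambda\rfloor)\}$ at scale $j$. Exact synthesis is unaffected, since it only requires $\sum_m|\zeta_{\ell m}|^2=1$. The bound (1) then holds at all scales with $N_j$ in place of $N$.

## 4. Stochastic properties

Consider a centred field, of spin $s$, whose harmonic coefficients are uncorrelated with variances $C_\ell>0$. Assume that $C_\ell=\ell^{-\nu}g(\ell)$ for large $\ell$, where $\nu$ is real. Here $g$ is bounded and holomorphic in some sector $\{|z|>\ell_0,\ |\arg z|<\vartheta\}$, and is bounded below on the integers in that sector. This covers rational spectra and the power law used in [1].

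Let $\Xi^{(jj')}(\rho_1,\rho_2)$ be the correlation of the wavelet coefficients at scales $j,j'$ and rotations $\rho_1,\rho_2$. It vanishes for $|j-j'|\ge2$, so by symmetry we may take $j'\in\{j,j+1\}$. Let $(\alpha,\beta,\gamma)$ be the Euler angles of $\rho_1^{-1}\rho_2$, and put
$$r=R\beta,\qquad u=r\sin\alpha,\qquad v=r\cos\alpha,\qquad \psi=\operatorname{dist}(\alpha+\gamma,\pi\mathbb Z).$$
For nearby centres, $\psi$ is the angle between the axes of the two wavelets.

**Theorem 4.** *Let $N\le R/\lambda$. Put $\sigma'=\sqrt2\,\sigma$ if $j'=j$, and $\sigma'=\sigma$ if $j'=j+1$. Then*
$$|\Xi^{(jj')}|\le C\exp\Bigl(-\min\Bigl\{\sigma'\sqrt{|u|}+\frac{v^2}{8\lambda^2N}+\frac{N\psi^2}3,\ \ \sigma'\sqrt{\max(r,N^{2/3})}\Bigr\}\Bigr),$$
*where $C$ depends only on $\lambda$, $s$ and the spectrum.*

*Proof.* As in [1, Section 5], the covariance is
$$\sum_\ell C_\ell\sum_{m,n}\overline{\Psi^{(j)}_{\ell m}}\,\Psi^{(j')}_{\ell n}\,D^\ell_{mn}(\alpha,\beta,\gamma)$$
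for every spin. Both variances have order $R^{2-\nu}$. Let $f(t)$ be $\kappa(t)^2$ if $j'=j$, and $\kappa(t)\kappa(\lambda t)$ if $j'=j+1$. Let $b(z)=z^{-\nu}g(Rz)$, which is holomorphic and uniformly bounded on $\Omega$ when $h$ is small. Then
$$|\Xi^{(jj')}|\le CR^{-2}\Bigl|\sum_\ell(2\ell+1)(fb)(\ell/R)\sum_m{}'\sum_n{}'\,\zeta_p(m)\zeta_p(n)e^{im\alpha+in\gamma}d^\ell_{mn}(\beta)\Bigr|.\tag{6}$$
For $r\ge\Lambda P^2$, Lemma 3 and (3) bound this by $CN^{1/2}r^{-3/4}e^{-\sigma'\sqrt r}\le Ce^{-\sigma'\sqrt r}$.

Let $r\le\Lambda P^2$. We may assume that $N$ is large, since $|\Xi|\le1$. Put $\psi_0=\min(\psi,2\Lambda/P)$. It suffices to prove that
$$|\Xi^{(jj')}|\le C\exp\Bigl(-\sigma'\sqrt{|u|}-\frac{v^2}{8\lambda^2N}-\frac{N\psi_0^2}3\Bigr),\tag{7}$$
because $\psi_0<\psi$ implies $N\psi_0^2/3\ge\sigma'\sqrt{\max(r,P^2)}$. The exponent in (7) has modulus at most $EP$, with $E=E(\Lambda)$. Errors of size $O(e^{-EP})$ are therefore harmless.

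Choose an integer $X\equiv p+1\pmod 2$ with $|X-DP^2|\le1$, where $D$ is a large constant. By (3) and unitarity, the terms of (6) with $|n|>X$ are harmless. To the others apply (5) and Lemma 4, with $\theta=\beta$, $\varphi=\alpha$ and $M=D+2\Lambda+E+2$. In view of (A.5), it remains to show that
$$S(z)=\sum_{|n|<X}{}'\,\zeta_p(n)B(z,n)e^{\pm in\psi}$$
satisfies
$$\sup_\Omega|S|\le C\exp\Bigl(-\frac{v^2}{8\lambda^2N}-\frac{N\psi_0^2}3\Bigr).\tag{8}$$

We take the sign $+$; the other follows on replacing $n$ by $-n$. Let $Y=\max(1,\frac23N\psi_0)$. By the residue theorem,
$$S(z)=\frac12\oint\frac{\zeta_p(w)B(z,w)e^{iw\psi}}{e^{i\pi(w-p)}-1}\,dw,$$
taken around the rectangle $|\operatorname{Re}w|\le X$, $|\operatorname{Im}w|\le Y$. Write $x=\operatorname{Re}w$. By (2) and Lemma 4,
$$|\zeta_p(w)B(z,w)|\le CN^{-1/2}\exp\frac{-x^2-(x-v\operatorname{Re}z)^2+3Y^2+2v^2(\operatorname{Im}z)^2}{4N}.$$
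Since $0\le\psi\le\pi/2$, the rest of the integrand is at most $1$ in modulus on the vertical sides and at most $Ce^{-Y\psi}$ on the horizontal sides. For large $D$ the vertical sides contribute $O(e^{-EP})$. Integrating in $x$, the horizontal sides contribute at most
$$C\exp\Bigl(-\frac{v^2}{8N}\bigl[(\operatorname{Re}z)^2-4(\operatorname{Im}z)^2\bigr]+\frac{3Y^2}{4N}-Y\psi_0\Bigr).$$
On $\Omega$ we have $(\operatorname{Re}z)^2\ge\lambda^{-2}+2|\operatorname{Im}z|/\lambda\ge\lambda^{-2}+4(\operatorname{Im}z)^2$. Also $3Y^2/(4N)-Y\psi_0\le-N\psi_0^2/3+O(1)$. This proves (8). ∎

*Remark.* Suppose only that $b$ is bounded below and has $q+2$ uniformly bounded derivatives on $[1/\lambda,\lambda]$, as in the regularity condition of [1]. Then
$$|\Xi^{(jj')}|\le C_q\bigl(1+|u|+|v|/\sqrt N\bigr)^{-q}.$$
In the inner zone, replace Lemma 1 by integration by parts. The derivatives of $fS$ are $O(\sup_\Omega|S|)$ by Cauchy's estimates, because $f$ vanishes to infinite order at $1/\lambda$ and $\lambda$. In the outer zone, use Lemma 2 with $\Delta=r/2$ when $1+m^2+n^2\le c_0r^2/4$, and use (3) for the other terms.

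## Appendix A. Auxiliary results

### A.1. Wigner functions

We use the following standard facts [16]. The matrix $D^\ell_{mn}=e^{-im\alpha}d^\ell_{mn}(\beta)e^{-in\gamma}$ is unitary. Its generating function is
$$\sum_mG(\ell,m)d^\ell_{mn}(\theta)w^m=G(\ell,n)\,w^n\Bigl(\cos\frac\theta2+w^{-1}\sin\frac\theta2\Bigr)^{\ell+n}\Bigl(\cos\frac\theta2-w\sin\frac\theta2\Bigr)^{\ell-n}.\tag{A.1}$$
Let $a_\ell=\sqrt{(\ell^2-m^2)(\ell^2-n^2)}/\ell$. The three-term recurrence in $\ell$ is
$$\cos\theta\;d^\ell_{mn}=A_+d^{\ell+1}_{mn}+A_0d^\ell_{mn}+A_-d^{\ell-1}_{mn},\qquad A_+=\frac{a_{\ell+1}}{2\ell+1},\quad A_0=\frac{mn}{\ell(\ell+1)},\quad A_-=\frac{a_\ell}{2\ell+1}.$$
Put $\mathcal Jg(\ell)=A_+g(\ell+1)+A_0g(\ell)+A_-g(\ell-1)$. For $g$ finitely supported in $\ell>\max(|m|,|n|)+1$, it follows that
$$\cos\theta\sum_\ell(2\ell+1)g(\ell)d^\ell_{mn}=\sum_\ell(2\ell+1)\,\mathcal Jg(\ell)\,d^\ell_{mn}.\tag{A.2}$$
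For large complex $\ell$ and $|m|,|n|\le|\ell|/2$, the coefficients are holomorphic. With $\mu^2=1+|m|^2+|n|^2$, they satisfy
$$A_\pm=\frac12\pm\frac1{4\ell+2}+O(\mu^2/|\ell|^2),\qquad A_0=O(\mu^2/|\ell|^2).\tag{A.3}$$
Finally, Haagerup and Schlichtkrull [15] proved that, with an absolute constant $C$ and for all indices,
$$d^\ell_{mn}(\theta)^2\sin\theta\le C(2\ell+1)^{-1/2}.\tag{A.4}$$

### A.2. Fourier transform of the kernel

The contour used here is the classical one for the bump function; see [12].

**Lemma 1.** *Let $f(t)$ be $\kappa(t)$, $\kappa(t)^2$ or $\kappa(t)\kappa(\lambda t)$, and let $\sigma_f$ be $\sigma$, $\sqrt2\sigma$ or $\sigma$ respectively. If $B$ is holomorphic on $\Omega$, then*
$$|\widehat{fB}(\tau)|\le C\sup_\Omega|B|\,(1+|\tau|)^{-5/4}e^{-\sigma_f\sqrt{|\tau|}}.$$
*For $|u|\le\pi R$,*
$$\Bigl|\sum_\ell(fB)(\ell/R)e^{-i\ell u/R}\Bigr|\le CR\sup_\Omega|B|\,e^{-\sigma_f\sqrt{|u|}}.\tag{A.5}$$
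*For $B=1$ or $B=z$, neither of the functions $\widehat{\kappa B}(\tau)\pm\widehat{\kappa B}(-\tau)$ is $O(e^{-\sigma'\sqrt\tau})$ as $\tau\to\infty$, for any $\sigma'>\sigma$.*

*Proof.* For small $\delta$ with $|\arg\delta|\le\pi/3$, both $1-k_\lambda(1/\lambda+\delta)$ and $k_\lambda(1-\delta)$ have the form $\int_0^\delta e^{-2a/y}g(y)\,dy$. Here $g$ is analytic and $g(0)>0$. Substituting $1/y=1/\delta+x$, with $x\ge0$, turns this integral into
$$\delta^2e^{-2a/\delta}\bigl(g(0)/(2a)+O(\delta)\bigr).$$
Consider the regions shaped like $\Omega$ over the intervals $[1/\lambda,1]$ and $[1,\lambda]$. For small $h$, the functions $k_\lambda$ and $1-k_\lambda$ have no zeros in the first region except at its endpoints. So the restriction of $f$ to each interval continues holomorphically to the corresponding region. Near an endpoint $t_0$, with $\delta=\pm(z-t_0)$ and $|\arg\delta|\le\pi/4$,
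$$|f(z)-f(t_0)|\le C|\delta|\,|e^{-a_f/\delta}|,\qquad a_f=\sigma_f^2/2.$$

Let $\tau\ge1$; negative $\tau$ is symmetric and $|\tau|\le1$ is trivial. Move each integral to the lower boundary of its region. On the two slanted sides meeting at $1$, subtract $f(1)$ from $f$, and move the integral of $f(1)Be^{-i\tau z}$ to the line $\operatorname{Im}z=-h$. The horizontal pieces are $O(e^{-h\tau}\sup|B|)$. Each slanted piece is at most $C\sup|B|$ times
$$\int_0^\infty x\,e^{-(a_f/x+\tau x)/\sqrt2}dx=\frac{2a_f}\tau K_2(\sigma_f\sqrt\tau)\le C\tau^{-5/4}e^{-\sigma_f\sqrt\tau},$$
where $K_2$ is the modified Bessel function. This proves the first bound. By Poisson summation, the sum in (A.5) equals $R\sum_k\widehat{fB}(u+2\pi kR)$, and (A.5) follows since $|u+2\pi kR|\ge|u|$.

For $f=\kappa$, the three sides starting at $1$ or $\lambda$ have $2a$, $2\lambda a$ or $\lambda a$ in place of $a$, so they are exponentially smaller. At $1/\lambda$ we have $\kappa B=\delta e^{-a/\delta}(c+O(\delta))$ with $c\ne0$. The leading term integrates to a non-zero multiple of $e^{-i\tau/\lambda}\tau^{-1}K_2((1+i)\sigma\sqrt\tau)$. The correction is $O(\tau^{-7/4}e^{-\sigma\sqrt\tau})$. Thus
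$$\widehat{\kappa B}(\tau)=(c'+o(1))\,\tau^{-5/4}e^{-i\tau/\lambda-(1+i)\sigma\sqrt\tau},\qquad c'\ne0.$$
The phase rotates indefinitely and $\widehat{\kappa B}(-\tau)=\overline{\widehat{\kappa B}(\tau)}$, so the last claim follows. ∎

### A.3. The outer zone

Put $U_{mn}[f]=\sum_\ell(2\ell+1)f(\ell/R)d^\ell_{mn}(\theta)$. The next lemma adapts the finite propagation speed method of [13] to this sum. Its proof uses Ehrenpreis cutoffs [14, Section 1.4].

**Lemma 2.** *There is $c_0=c_0(\lambda)>0$ with the following property. Let $f$ be continuous and supported in $[1/\lambda,\lambda]$, with $\hat f\in L^1$. If $0<\Delta\le r$ and*
$$1+m^2+n^2\le c_0\Delta(\Delta+R\sin\theta),$$
*then*
$$|U_{mn}[f]|\le CR^2\Bigl(\int_{|\tau|\ge r-\Delta}|\hat f(\tau)|\,d\tau+e^{-c_0\Delta}\|\hat f\|_1\Bigr).$$

*Proof.* Let $k=\lfloor c_0\Delta\rfloor$. We may assume $k\ge1$. Choose $\chi$ equal to $1$ on $[R/\lambda,\lambda R]$ and supported in $[R/(2\lambda),2\lambda R]$, with $|\chi^{(i)}|\le(Ak/R)^i$ for $i\le2k$. Convolving an indicator function with $2k+1$ box functions achieves this with $A=A(\lambda)$. Then
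$$U_{mn}[f]=\frac1{2\pi}\int\hat f(\tau)W(\tau/R)\,d\tau,\qquad W(\omega)=\sum_\ell(2\ell+1)\chi(\ell)e^{i\omega\ell}d^\ell_{mn}(\theta).$$
We always have $|W|\le CR^2$. It suffices to show that $|W(\omega)|\le CR^2e^{-k}$ for $|\omega|\le\theta-\Delta/R$.

Define $Tb=e^{-i\omega\ell}(\mathcal J-\cos\omega)(e^{i\omega\ell}b)$, and write $b_\pm=b(\ell\pm1)$. By (A.3),
$$\begin{aligned}Tb={}&\frac{\cos\omega}2(b_+-2b+b_-)+\frac{i\sin\omega}2(b_+-b_-)\\&+\frac{\cos\omega\,(b_+-b_-)+i\sin\omega\,(b_++b_-)}{4\ell+2}+E_+b_++E_0b+E_-b_-.\end{aligned}$$
For small $c_0$, the ratios $k/R$ and $\mu/R$ are small. So the first $k$ iterates of $\chi$ are supported in $I=[R/(4\lambda),3\lambda R]$. Within distance $R/(8\lambda)$ of $I$, the functions $E_\pm,E_0$ are holomorphic and are $O(\mu^2/R^2)$.

For $q\le2k$ put $\|b\|_q=\max_{i\le q}(R/Ak)^i\sup|b^{(i)}|$. Let $E$ be holomorphic on that neighbourhood of $I$. By Cauchy's estimates and Leibniz's rule,
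$$\|Eb\|_q\le\sup|E|\,\|b\|_q\sum_{l\ge0}(16\lambda/A)^l\le2\sup|E|\,\|b\|_q,$$
once we take $A\ge32\lambda$. Bounding differences by derivatives gives
$$\|Tb\|_{q-2}\le C_1\Bigl(\frac kR|\sin\omega|+\frac{k^2+\mu^2}{R^2}\Bigr)\|b\|_q,$$
with $C_1$ independent of $c_0$.

The difference $\cos\omega-\cos\theta$ is at least $\frac12(\theta-|\omega|)(|\sin\omega|+\sin\theta)$, by concavity of the sine. It is also at least $2\sin^2((\theta-|\omega|)/2)$. Hence
$$\cos\omega-\cos\theta\ge c\,\frac\Delta R\Bigl(|\sin\omega|+\sin\theta+\frac\Delta R\Bigr).$$
Applying (A.2) $k$ times, we obtain
$$|W(\omega)|\le CR^2\Bigl[\frac{C_1}c\Bigl(\frac k\Delta+\frac{k^2}{\Delta^2}+\frac{\mu^2}{\Delta(\Delta+R\sin\theta)}\Bigr)\Bigr]^k\le CR^2\Bigl(\frac{3C_1c_0}c\Bigr)^k.$$
For small $c_0$ this is at most $CR^2e^{-k}$. ∎

**Lemma 3.** *There is $\Lambda=\Lambda(\lambda)\ge1$ with the following property. Let $f$ and $B$ be as in Lemma 1. If $1\le N\le R$ and $r\ge\Lambda N^{2/3}$, then for all $m,n$,*
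$$|U_{mn}[fB]|\le CR^2\sup_\Omega|B|\;r^{-3/4}e^{-\sigma_f\sqrt r}e^{(m^2+n^2)/(16N)}.$$

*Proof.* Normalise $\sup_\Omega|B|=1$. Put $w=(m^2+n^2)/N$, $A=32/c_0$ and $\Delta=\sqrt r\,(A+w/64)$. If $\Delta>r/2$, then $w/16\ge2\sqrt r-4A$. The trivial bound $CR^2$ then suffices, since $\sigma_f<1$.

Let $\Delta\le r/2$. If $\theta\le\pi/2$ and $\Lambda$ is large, then
$$c_0\Delta R\sin\theta\ge(2c_0/\pi)\Lambda^{3/2}N(A+w/64)\ge N(1+w).$$
If $\theta>\pi/2$, then $r\ge N$ and
$$c_0\Delta^2\ge c_0N(A^2+Aw/32)\ge N(1+w).$$
So Lemma 2 applies in both cases. By Lemma 1, its integral term is at most $Cr^{-3/4}e^{-\sigma_f\sqrt{r-\Delta}}$, and $\sqrt{r-\Delta}\ge\sqrt r-A-w/64$. Its other term is at most $Ce^{-32\sqrt r}$. ∎

### A.4. The inner zone

**Lemma 4.** *Let $M\ge1$, $N_0(M)\le N\le R/\lambda$ and $r\le MP^2$. There is a function $B(z,n)$, holomorphic on $\Omega\times\{|n|\le MP^2\}$, such that*
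$$|B(z,n)|\le CN^{-1/4}\bigl|e^{-(n-zv)^2/(4N)}\bigr|.$$
*For integers $\ell\in[R/\lambda,\lambda R]$ and $|n|\le MP^2$, it satisfies*
$$Z_{\ell n}(\theta,\varphi)=e^{in\varphi-i\ell u/R}B(\ell/R,n)+O(e^{-MP}).$$
*If $n$ is fixed, $r=O(\sqrt N)$ and $N\to\infty$, then $B(t,n)=\zeta_p(0)\bigl(e^{-t^2v^2/(4N)}+o(1)\bigr)$, uniformly for $t\in[1/\lambda,\lambda]$.*

*Proof.* Let $\ell=Rz$, now complex, and put $m_0=n-zv$. We expand the weights in $m$ about $m_0$, and evaluate the resulting moments with the generating function.

*Step 1: two expansions.* Let $H(t)$ be the right side of (A.1) at $w=e^{i\phi}$, where $\phi=\varphi+t$. Since $\theta\le M/P$ is small, we may expand the logarithms. For $|\operatorname{Im}t|\le1$,
$$\log H=\log G(\ell,n)+in\phi-i\ell\theta\sin\phi-\tfrac12\ell\theta^2\cos^2\phi+n\theta\cos\phi+O(R\theta^3+|n|\theta^2).$$
Define $Q(t)=e^{-in\varphi+izu-im_0t}H(t)$. Expanding in $t$ and using (2), we find for $|t|\le1$ that
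$$\log Q(t)=-\frac{m_0^2}{2\ell}+O\bigl(r|t|^2+(R\theta^2+|n|\theta)|t|+R\theta^3+|n|\theta^2+P^{-1}\bigr).\tag{A.6}$$
Here $r$ and $|n|$ are $O(P^2)$, while $R\ge P^3$. So the error is $O(1+P^2|t|^2)$.

Next let $F(m)=\zeta_p(m)/G(\ell,m)$. By (2), on any disc $|m|\le\mathrm{const}\cdot P^2$,
$$F(m)=\zeta_p(0)\exp\Bigl(-\frac{m^2}{4N}+\frac{m^2}{2\ell}+o(1)\Bigr)\qquad(N\to\infty).\tag{A.7}$$

*Step 2: definition and size of $B$.* Let $k_0=\lceil AP\rceil$, with a constant $A$ chosen in Step 3, and set
$$B(z,n)=\sum_{k<k_0}\frac{F^{(k)}(m_0)}{k!}(-i)^kQ^{(k)}(0).$$
For $1\le k<k_0$, apply Cauchy's estimate to $F$ with radius $kP$ and to $Q$ with radius $\sqrt k/P$. On these circles the exponents in (A.6) and (A.7) differ from their central values by $O(k)$. Therefore
$$\frac{|F^{(k)}(m_0)|}{k!}\le\zeta_p(0)\bigl|e^{-m_0^2/(4N)+m_0^2/(2\ell)}\bigr|\Bigl(\frac C{kP}\Bigr)^k,\qquad |Q^{(k)}(0)|\le k!\,\bigl|e^{-m_0^2/(2\ell)}\bigr|\Bigl(\frac{CP}{\sqrt k}\Bigr)^k.$$
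The $k$th term of $B$ is thus at most $\zeta_p(0)|e^{-m_0^2/(4N)}|(C/\sqrt k)^k$. This is summable in $k$. The term $k=0$ is estimated directly from (A.6) and (A.7), and the bound on $B$ follows.

If $n$ is fixed and $r=O(\sqrt N)$, use the radii $\sqrt N$ and $N^{-1/4}$ instead. Each fixed term with $k\ge1$ is then $O(\zeta_p(0)N^{-k/4})$, and the error in (A.6) at $t=0$ tends to zero. Dominated convergence gives the last claim.

*Step 3: the remainder.* Let $\ell$ and $n$ be integers, and put $\gamma_m=G(\ell,m)d^\ell_{mn}(\theta)e^{im\varphi}$. Then $|\gamma_m|\le1$, and $\sum\gamma_me^{imt}=H(t)$ by (A.1). If $T$ is the Taylor polynomial of $F$ at $m_0$ of degree $k_0-1$, it follows that
$$\sum_mT(m)\gamma_m=e^{in\varphi-izu}B(z,n),\qquad\text{while}\qquad Z_{\ell n}=\sum_{|m|\le p}F(m)\gamma_m.$$
Shifting the contour to $\operatorname{Im}t=\pm1$ gives $|\gamma_m|\le e^{-|m|+C_MP^2}$. Choose $X=DP^2$, with $D=D(M)$ so large that:

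- $|m_0|\le X$;
- $|\gamma_m|\le e^{-|m|/2}$ for $|m|>X$;
- $\sum_{X<|m|\le p}\zeta_p(m)=O(e^{-MP})$, which is possible by (3).

By (A.7), $|F|\le e^{C_DP}$ on the disc of radius $8X$ about $m_0$. For $|m|\le X$ we get $|F(m)-T(m)|\le2e^{C_DP}4^{-k_0}$. These terms sum to $O(e^{-MP})$ once $A=A(D,M)$ is large. For $|m|>X$ and large $N$,
$$|T(m)|\le k_0e^{C_DP}(|m|/X)^{k_0}\le k_0e^{C_DP}e^{|m|/4}.$$
So $\sum_{|m|>X}|T(m)\gamma_m|=O(e^{-cP^2})$. The terms of $Z_{\ell n}$ with $|m|>X$ are covered by the third condition on $D$. ∎

### A.5. A bound for a single degree

**Lemma 5.** *Let $n$ be fixed and $\ell\asymp R$. Let $F\in C^2(\mathbb R)$ be supported in $|m|\le\ell/2$, with $|F^{(i)}(m)|\le CR^{-1/4-i/2}e^{-cm^2/R}$ for $i=0,1,2$. Then, for all $\theta$ and $\varphi$,*
$$\Bigl|\sum_mF(m)e^{im\varphi}d^\ell_{mn}(\theta)\Bigr|\le CR^{-1/4}.$$

*Proof.* Regard $F$ as a vector in the representation of degree $\ell$, with generators $J_x,J_y,J_z$. We have $J_zF(m)=mF(m)$ and
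$$2iJ_yF(m)=b(m-1)F(m-1)-b(m)F(m+1),\qquad b(m)=\sqrt{\ell(\ell+1)-m(m+1)}.$$
Near the support of $F$, $b^{(i)}=O(R^{1-i})$ for $i\le2$. So $R^{-1/2}J_yF$ obeys the assumed bounds for $i=0,1$, and $R^{-1}J_y^2F$ obeys the one for $i=0$. It follows that $\|(J_y^2+J_z^2)F\|\le CR$.

On the eigenvector of $J_x$ with eigenvalue $k$, the operator $J_y^2+J_z^2$ acts as $\ell(\ell+1)-k^2\ge\ell(1+\ell-|k|)$. The sum to be estimated is the inner product of $F$ with a column of $D^\ell$. In the eigenbasis of $J_x$, that column has entries of modulus $|d^\ell_{kn}(\theta')|$ for some $\theta'$. By the Cauchy–Schwarz inequality, the square of the sum is at most
$$C\sum_k\frac{d^\ell_{kn}(\theta')^2}{(1+\ell-|k|)^2}.$$
The terms with $|k|\le\ell/2$ contribute $O(\ell^{-2})$. It remains to show that $d^\ell_{kn}(\theta')^2\le C\ell^{-1/2}$ for $|k|>\ell/2$.

For $\theta'\in[\theta_0,\pi-\theta_0]$ this is (A.4). For $\theta'\le\theta_0$, apply Cauchy's estimate to (A.1) on $|w|=e^{\pm4}$ and use $G(\ell,k)\ge2^{-\ell}$. This gives
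$$|d^\ell_{kn}(\theta')|\le C\,2^\ell e^{-4|k|}(1+e^4\theta_0)^{2\ell}\le Ce^{-\ell}$$
for a small absolute constant $\theta_0$. The case $\theta'\ge\pi-\theta_0$ follows from $|d^\ell_{kn}(\pi-\theta')|=|d^\ell_{k,-n}(\theta')|$. ∎
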